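\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CPk}[1]{\mathbb{CP}^2\# #1\,\overline{\mathbb{CP}}{}^2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Complex structures on exotic rational surfaces]{On complex structures on the exotic rational surfaces of Park and Stipsicz--Szab\'o}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
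The first exotic copies of $\CPk{7}$ and $\CPk{6}$ were obtained by rational blowdown, by J.~Park and by Stipsicz and Szab\'o. We prove that these manifolds are diffeomorphic to complex surfaces with ample canonical class, which answers a question of Park. More generally, we realise as $\QQ$-Gorenstein smoothings a class of rational blowdowns whose spheres are not given as complex curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Simply connected surfaces of general type with $p_g=0$ are homeomorphic to rational surfaces, and they were the first source of very small exotic four-manifolds. For many years the Barlow surface \cite{Bar85,Kot89} was the only known exotic $\CPk{k}$ with $k\le 8$. Then J.~Park \cite{Par05} used the rational blowdown of Fintushel and Stern \cite{FS97} to construct a symplectic manifold $P$ that is homeomorphic but not diffeomorphic to $\CPk{7}$. Stipsicz and Szab\'o \cite{SS05} followed with four exotic symplectic copies of $\CPk{6}$.

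Park asked whether $P$ admits a complex structure \cite[Rem.~5]{Par05}. Lee and Park \cite{LP07} responded by changing the construction. They found other chains of spheres, made of complex curves, for which the surgery can be carried out by a $\QQ$-Gorenstein smoothing. This method gave simply connected surfaces of general type with $p_g=0$ and $K^2=2,3$ \cite{LP07,PPS09}, which can be chosen with ample canonical class \cite{RS09}. These surfaces are homeomorphic to the earlier examples, but to our knowledge they are not known to be diffeomorphic to them. For the original manifolds the question has remained open.

The difficulty is visible in the first sphere of Park's chain. It is made from a section $s$ and four nodal fibers of a rational elliptic surface by resolving their intersection points. No irreducible curve on that surface has class $s+4F$, so there is nothing to contract. In this paper we deform the surface so that the elliptic fibration disappears while the rest of the chain survives. The sphere then becomes a complex curve, and the same deformation removes the obstructions to smoothing.

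Our results are as follows.
\begin{enumerate}
\item Park's manifold $P$ is diffeomorphic to a projective surface with ample canonical class, $p_g=0$ and $K^2=2$. (Theorem \ref{thm: Park})
\item Each of the four manifolds of Stipsicz and Szab\'o is diffeomorphic to a projective surface with ample canonical class, $p_g=0$ and $K^2=3$. (Theorem \ref{thm: SS})
\item All five manifolds carry K\"ahler--Einstein metrics of negative scalar curvature. (Corollary \ref{cor: KE})
\item These are instances of a general statement. Build spheres from a nodal configuration of rational curves on a rational elliptic surface, by blowing up and by resolving nodes. Under the combinatorial conditions of Definition \ref{def: admissible}, every rational blowdown along Wahl chains of such spheres is diffeomorphic to a projective surface. (Theorem \ref{thm: main})
\item The choices in Park's construction do not affect the diffeomorphism type, which answers \cite[Rem.~4]{Par05}. (Proposition \ref{prop: choices})
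\end{enumerate}

The proofs combine the deformation theory of nodal curves in the style of Severi (see \cite{GLS98} for blowups of the plane) with the smoothing theorem of \cite{LP07}. The idea that a section together with nodal fibers is a limit of rational curves on non-elliptic surfaces comes from enumerative geometry \cite{BL00,Che02}. What has to be shown here is that the nodes can be smoothed while a prescribed set of fiber components is kept, and that the resulting pair is unobstructed.

We do not decide whether $P$ is diffeomorphic to the surface of Lee and Park, or whether the four manifolds of Stipsicz and Szab\'o are diffeomorphic to each other.

\section{Preliminaries}

All varieties are complex and all diffeomorphisms preserve orientation. Numerical equivalence is written $\equiv$. The letter $\Lambda$ denotes a small disc with coordinate $t$, which we shrink without further notice. In a projective family over $\Lambda$, a $\QQ$-Cartier divisor that is nef on the central fiber is nef on a very general fiber \cite[Prop.~1.4.14]{Laz04}.

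Throughout, $\pi\colon S\to\PP^1$ is a relatively minimal rational elliptic surface with a section and $F$ is a general fiber, so that $K_S\sim -F$. An irreducible curve on $S$ is \emph{vertical} if it lies in a fiber and \emph{horizontal} otherwise. A curve \emph{contains a whole fiber} if it contains all components of that fiber.

A curve $D$ on a smooth projective surface is \emph{nodal} if it is reduced and has only ordinary double points. Its components may be singular. If $\bar D$ is the normalisation, then there are exact sequences
\begin{gather}
0\to\Omega^1\to\Omega^1(\log D)\to\Oh_{\bar D}\to0,\label{eq: residue}\\
0\to T(-\log D)\to T\to\omega_{\bar D}(-K)\to0,\label{eq: tangent}
\end{gather}
where we omit direct images. The connecting map of \eqref{eq: residue} sends a component of $D$ to its cohomology class. The last map of \eqref{eq: tangent} is the restriction of $1$-forms, via $T=\Omega^1(-K)$. Serre duality gives
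\begin{equation}\label{eq: duality}
H^2(T(-\log D))^\vee\cong H^0(\Omega^1(\log D)(K)).
\end{equation}

To \emph{resolve} a node $\{xy=0\}$ means to replace it, inside a small ball, by the smooth real surface $\{xy=\varepsilon\beta\}$. Here $\beta$ is a bump function equal to $1$ near the origin and $\varepsilon\neq0$ is small. The result is unique up to smooth isotopy, and it is the operation used in \cite{Par05,SS05}.

A \emph{Wahl chain} of index $n\ge2$ is a chain of embedded spheres $B_1,\dots,B_r$ with $B_i^2=-b_i$, where $[b_1,\dots,b_r]$ is the Hirzebruch--Jung expansion of $n^2/(na-1)$ for some $0<a<n$ coprime to $n$. The \emph{rational blowdown} replaces a neighbourhood of the chain by a rational homology ball. It is well defined up to diffeomorphism \cite{FS97,Par97}.

If the $B_i$ are complex curves on a smooth projective surface $X$, then they can be contracted by a morphism $f\colon X\to W$ to a projective surface \cite{Art62}. The image is a \emph{Wahl singularity} $\frac1{n^2}(1,na-1)$. We have $K_W^2=K_X^2+r$ and
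\begin{equation}\label{eq: weights}
f^*K_W=K_X+\Delta,\qquad \Delta=\sum_{i=1}^r\Bigl(1-\frac{w_i}{n}\Bigr)B_i.
\end{equation}
By adjunction, the \emph{weights} $w_i$ are determined by $w_0=w_{r+1}=n$ and $w_{i-1}+w_{i+1}=b_iw_i$.

\begin{thm}[Lee--Park {\cite[Thm.~2 and its proof]{LP07}}]\label{thm: LP}
Let $W$ be a normal projective surface with only Wahl singularities and rational double points. Let $X\to W$ be the minimal resolution, with reduced exceptional curve $E$. If $H^2(T_X(-\log E))=0$, then $H^2(T_W)=0$ and $W$ has a $\QQ$-Gorenstein smoothing $\mathcal W\to\Lambda$.
\end{thm}

\begin{rmk}\label{rmk: fiber}
Let $Z$ be a general fiber of this smoothing. It is diffeomorphic to the rational blowdown of $X$ along the Wahl chains \cite{Man01,LP07}. The rational double points play no role in this, by simultaneous resolution \cite{Bri68}. If $p_g(X)=q(X)=0$, then the smoothing is projective and $p_g(Z)=q(Z)=0$.

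We also have $H^2(T_Z)=0$. Indeed, the dual of $\Omega^1_{\mathcal W/\Lambda}$ is flat over $\Lambda$. Its restriction to $W$ maps to $T_W$, isomorphically outside a finite set, so the two sheaves have the same $H^2$. Now apply semicontinuity.
\end{rmk}

\section{Deforming configurations of sections and fibers}

We begin with Park's construction, as given in \cite[\S3]{Par05} and \cite{OS04}.

\begin{ex}\label{ex: Park}
Let $S$ have a fiber of type $IV^*$ and four irreducible nodal fibers $F_1,\dots,F_4$. Choose
\begin{itemize}
\item a section $s$;
\item a chain $\Theta_1,\dots,\Theta_5$ in the fiber of type $IV^*$ such that $\Theta_1$ meets $s$.
\end{itemize}
Blow up the nodes of the $F_i$ and resolve the four points $s\cap F_i$. This turns $s+F_1+\dots+F_4$ into a sphere of square $-9$. Together with the $\Theta_i$ it forms the Wahl chain $[9,2,2,2,2,2]$ of index $7$. The rational blowdown is Park's manifold $P$.
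\end{ex}

We isolate the features of this example that we need.

\begin{defn}\label{def: admissible}
Let $D\subset S$ be a nodal curve and $\Sigma$ a set of nodes of $D$. Let $C\to D$ be the partial normalisation at all nodes \emph{not} in $\Sigma$, and let $V$ be the union of the vertical components of $D$ that are disjoint from $\Sigma$. The pair $(D,\Sigma)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] each connected component of $C$ is a tree of smooth rational curves;
\item[(A2)] each reducible connected component of $C$ contains a horizontal curve;
\item[(A3)] $V$ contains at most one whole fiber.
\end{enumerate}
Let $\sigma\colon X\to S$ be any sequence of blowups with no centre over $\Sigma$. Let $B\subset X$ be the nodal curve formed by the strict transform of $D$ and all exceptional curves. Resolving the nodes in $\Sigma$ turns $B$ into a union $B^\sharp$ of immersed spheres. An \emph{admissible rational blowdown} is the rational blowdown of $X$ along disjoint Wahl chains made of spheres of $B^\sharp$.
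\end{defn}

By (A1) and (A2), the curve $V$ is the image of those connected components of $C$ that lie in fibers. In Example \ref{ex: Park} we have $D=s+\sum F_i+\sum\Theta_i$ and $\Sigma=\{s\cap F_i\}$, and $V=\sum\Theta_i$ contains no whole fiber. So $P$ is an admissible rational blowdown.

\subsection{Strategy}
The surfaces that we construct fit into the following diagram.
\[
\begin{tikzcd}[column sep=large]
X\arrow[hookrightarrow]{r}\arrow{d}[swap]{\sigma} & \mathcal X\arrow{d} & X_t\arrow[hook']{l}\arrow{d}{\sigma_t}\arrow{r}{\text{contract}} & W\arrow[dashed]{r}{\text{smooth}} & Z\\
S\arrow[hookrightarrow]{r} & \mathcal S & S_t\arrow[hook']{l}
\end{tikzcd}
\]
\begin{enumerate}
\item Deform $(S,D)$ to a pair $(S_t,D_t)$ in which exactly the nodes in $\Sigma$ are smoothed.
\item Show that $H^2(T_{S_t}(-\log D_t))=0$.
\item Blow up in the family, so that $B^\sharp$ becomes a complex curve on $X_t$.
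\item Contract the Wahl chains and apply Theorem \ref{thm: LP}.
\end{enumerate}
The first two steps occupy this section, and the last two are in Section \ref{sec: smoothing}.

\subsection{Cohomology on the elliptic surface}
The first lemma is a form of the vanishing that underlies \cite{LP07}; see also \cite{PSU13}. We include the short proof.

\begin{lem}\label{lem: vertical}
Let $G\subset S$ be a nodal curve, possibly empty, whose components are vertical. If $G$ contains at most two whole fibers, then $H^2(T_S(-\log G))=0$.
\end{lem}

\begin{proof}
By \eqref{eq: duality} we must show that a section of $\Omega^1_S(\log G)$ that vanishes along $F$ is zero. Since $q(S)=0$, the sequence \eqref{eq: residue} identifies $H^0(\Omega^1_S(\log G))$ with the space of linear relations among the classes of the components of $G$. By Zariski's lemma, such a relation is a combination of whole fibers whose coefficients add up to zero.

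So there is no nonzero section unless $G$ contains two whole fibers. In that case we choose the coordinate $u$ on $\PP^1$ so that they lie over $0$ and $\infty$. The space of sections is spanned by $\pi^*(du/u)$, which does not vanish along $F$.
\end{proof}

For a nodal curve $D$ let $\cN=\Oh_D(D)$ be the normal sheaf. For a set $Q$ of nodes let $\cN_Q\subset\cN$ be the subsheaf of sections that vanish at the points of $Q$. The natural map $\rho\colon T_S\to\cN$ differentiates a local equation of $D$, so it takes values in $\cN_Q$.

\begin{lem}\label{lem: surjective}
Let $(D,\Sigma)$ be admissible. Let $Q$ consist of all nodes of $D$ outside $\Sigma$ and at most one node in $\Sigma$. Then $\rho\colon H^1(T_S)\to H^1(\cN_Q)$ is surjective.
\end{lem}

\begin{proof}
Let $C'\to D$ be the partial normalisation at $Q$. By adjunction $\cN=\omega_D(-K_S)$, and hence $\cN_Q=\omega_{C'}(-K_S)$. Under this identification $\rho$ is, up to sign, the restriction of $1$-forms. Write $C'=C^h\sqcup C^v$, where $C^v$ is the union of the connected components that lie in fibers. Then $\cN_Q$ splits accordingly.

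The group $H^1(\omega_{C^h}(-K_S))$ is dual to $H^0(C^h,K_S)$. The bundle $K_S$ has negative degree on horizontal curves and degree zero on vertical ones. Each connected component of $C^h$ contains a horizontal curve, so this group is zero.

Let $G\subset S$ be the image of $C^v$. The curve $C'$ is obtained from $C$ by cutting at most one tree into two subtrees. By (A2), at most one of the two lies in a fiber. So $G$ is contained in the union of $V$ and one fiber, and by (A3) it contains at most two whole fibers. The relevant component of $\rho$ factors as
\[
H^1(T_S)\to H^1(\omega_{\bar G}(-K_S))\to H^1(\omega_{C^v}(-K_S)).
\]
The first map is onto by \eqref{eq: tangent} and Lemma \ref{lem: vertical}. The second is onto because the inclusion $\omega_{\bar G}\subset\omega_{C^v}$ has a cokernel of finite length.
\end{proof}

\subsection{Smoothing the nodes}

\begin{prop}\label{prop: family}
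Let $(D,\Sigma)$ be admissible. There are a smooth projective family $\mathcal S\to\Lambda$ and a relative divisor $\mathcal D\subset\mathcal S$ with central fiber $(S,D)$, such that in suitable local coordinates $(x,y,t)$
\begin{enumerate}
\item[(i)] $\mathcal D=\{xy=t\}$ near each node in $\Sigma$;
\item[(ii)] $\mathcal D=\{xy=0\}$ near each other node of $D$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\Sigma\neq\emptyset$. Let $Q_0$ be the set of nodes outside $\Sigma$.

\emph{The space of pairs is smooth.} Lemma \ref{lem: vertical} with $G=\emptyset$ gives $H^2(T_S)=0$. So the Kuranishi family of $S$ has a smooth base $U$, with tangent space $H^1(T_S)$. As $p_g(S)=q(S)=0$, every line bundle on $S$ extends to this family. In particular the family is projective. Moreover
\[
h^0(\Oh_S(D))=h^0(\cN)+1,\qquad h^1(\Oh_S(D))=h^1(\cN),\qquad h^2(\Oh_S(D))=0.
\]
The cohomology of the extension of $\Oh_S(D)$ is therefore computed, compatibly with base change, by a holomorphic matrix $A$ on $U$ with $h^1(\cN)$ rows and $h^0(\cN)+1$ columns. The deformations of $D$ in the family are parametrised by
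\[
H=\{(b,[v])\in U\times\PP^{h^0(\cN)} : A(b)v=0\}.
\]
Its dimension at the point $[D]$ is at least $h^1(T_S)+h^0(\cN)-h^1(\cN)$. Its Zariski tangent space there fits into the exact sequence
\[
0\to H^0(\cN)\to T_{[D]}H\to H^1(T_S)\xrightarrow{\ \rho\ }H^1(\cN).
\]
The last map is onto, by Lemma \ref{lem: surjective} and because $H^1(\cN_{Q_0})\to H^1(\cN)$ is onto. Comparing dimensions shows that $H$ is smooth at $[D]$.

\emph{The nodes impose independent conditions.} By the Morse lemma with parameters, the universal curve over $H$ has the equation $xy=\tau_p$ near a node $p$. Here $\tau_p$ is a holomorphic function on $H$ that vanishes at $[D]$. We claim that for $Q$ as in Lemma \ref{lem: surjective}, the differentials $d\tau_p$ with $p\in Q$ are linearly independent at $[D]$.

On a Stein cover of $S$, a first order deformation of $(S,D)$ is given by a cocycle $\theta_{ij}$ of vector fields and local sections $n_i$ of $\cN$ with $n_i-n_j=\rho(\theta_{ij})$. At a node $p$ the value $n_i(p)$ does not depend on $i$. Up to a nonzero constant it is the value of $d\tau_p$, because the critical value of $xy+\varepsilon g$ is $\varepsilon g(0)$ modulo $\varepsilon^2$.

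Now choose local sections $n_i$ with arbitrarily prescribed values on $Q$. Then $n_i-n_j$ is a cocycle in $\cN_Q$. By Lemma \ref{lem: surjective} it equals $\rho(\theta_{ij})+n_i'-n_j'$, for a cocycle $\theta_{ij}$ and local sections $n_i'$ of $\cN_Q$. The data $(\theta_{ij},\,n_i-n_i')$ give a tangent vector to $H$ with the prescribed values. This proves the claim.

\emph{Choice of the disc.} By the claim, the subspace $H_0\subset H$ defined by $\tau_q=0$ for all $q\in Q_0$ is smooth at $[D]$. Applying the claim to $Q_0\cup\{p\}$, we see that $d\tau_p$ is nonzero on $T_{[D]}H_0$ for each $p\in\Sigma$. Choose a disc $\Lambda\subset H_0$ through $[D]$ whose tangent direction avoids the finitely many hyperplanes $d\tau_p=0$. On $\Lambda$, each $\tau_p$ with $p\in\Sigma$ is $t$ times a unit, and we absorb the unit into $x$.
\end{proof}

Separating the two branches of $\mathcal D$ along the nodes of type (ii) gives a flat deformation of $C$ whose other fibers are smooth. So for $t\ne0$ the curve $D_t$ is nodal, and its irreducible components correspond to the connected components of $C$. They are rational by (A1). The components that come from $V$ form a relative normal crossing divisor $\mathcal V\subset\mathcal S$.

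\begin{lem}\label{lem: unobstructed}
For small $t\neq0$ we have $H^2(T_{S_t}(-\log D_t))=0$.
\end{lem}

\begin{proof}
Let $\eta$ be a section of $\Omega^1_{S_t}(\log D_t)(K_{S_t})$. A component $G$ of $D_t$ that is not in $V_t$ comes from a tree containing a horizontal curve, so $K_{S_t}G<0$. The residue of $\eta$ along $G$ is a section of $K_{S_t}$ on $\bar G$, hence zero. Therefore $\eta$ is a section of $\Omega^1_{S_t}(\log V_t)(K_{S_t})$.

These sheaves are the fibers of the vector bundle $\Omega^1_{\mathcal S/\Lambda}(\log\mathcal V)(K_{\mathcal S/\Lambda})$. For $t=0$ there are no nonzero sections, by (A3) and Lemma \ref{lem: vertical}. By semicontinuity $\eta=0$, and we conclude by \eqref{eq: duality}.
\end{proof}

\begin{rmk}
Lemma \ref{lem: unobstructed} can fail for $t=0$. In Example \ref{ex: Park}, the same arguments identify $H^2(T_S(-\log D))^\vee$ with the $1$-forms on $\PP^1$ that have at most simple poles at four given points and vanish at a fifth. This space has dimension $2$. So the four nodes in $\Sigma$ cannot be smoothed independently, although they can be smoothed simultaneously.
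\end{rmk}

\begin{rmk}
The bound in (A3) is sharp for Proposition \ref{prop: family}. If two whole fibers survive on $S_t$, then they span an elliptic pencil. An irreducible curve of degree one on its fibers is a $(-1)$-curve, so a section and a nodal fiber cannot merge.
\end{rmk}

\section{Admissible rational blowdowns are \texorpdfstring{$\QQ$}{Q}-Gorenstein smoothings}\label{sec: smoothing}

In this section we fix an admissible pair $(D,\Sigma)$ and a family as in Proposition \ref{prop: family}. We keep the notation $\sigma\colon X\to S$, $B$ and $B^\sharp$ of Definition \ref{def: admissible}.

Away from $\Sigma$ the pair $(\mathcal S,\mathcal D)$ is locally a product over $\Lambda$. We extend the first centre of $\sigma$ to a constant section in such a product chart and blow up this section. The new family, with the strict transform of $\mathcal D$ and the exceptional divisor, is again locally a product away from $\Sigma$. Repeating this for all centres gives a family $(\mathcal X,\mathcal B)\to\Lambda$ with central fiber $(X,B)$, together with birational morphisms $\sigma_t\colon X_t\to S_t$.

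\begin{lem}\label{lem: isotopy}
For small $t\neq0$ there is a diffeomorphism $X\to X_t$ that takes $B^\sharp$ to $B_t$.
\end{lem}

\begin{proof}
Around each point of $\Sigma$ choose a ball in the coordinates $(x,y)$ of Proposition \ref{prop: family}. Let $h$ be a smooth real function on these balls that equals $1$ near the boundaries and is constant near the centres. Let $B_t(h)\subset X_t$ be the set that agrees with $B_t$ outside the balls and with $\{xy=th\}$ inside. Thus $B_t(1)=B_t$ and $B_0(h)=B$. The differential of $xy$ is surjective away from the origin. So for small $t$ the equation $xy=th$ is transversal outside the region around the centre where $h$ is constant. This holds uniformly when $h$ runs through a segment of such functions.

Choose $h_0$ vanishing near the centres. The $B_t(h_0)$, including $t=0$, form a smoothly locally trivial family of immersed surfaces, which is the constant family $\{xy=0\}$ near $\Sigma$. Using a partition of unity, lift the coordinate vector fields of $\Lambda$ to vector fields tangent to this family and integrate them. We obtain diffeomorphisms $(X,B)\to(X_t,B_t(h_0))$ that are the identity in the coordinates $(x,y)$ on a fixed neighbourhood of $\Sigma$.

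Let $\beta$ be a bump function supported in this neighbourhood, and use $\beta$ and $\varepsilon=t$ to define $B^\sharp$. The diffeomorphism takes $B^\sharp$ to $B_t(h_0+\beta)$. All functions on the segment from $h_0+\beta$ to $1$ are equal to $1$ near the centres. For small $t\neq0$ they therefore define an isotopy of embedded surfaces in the balls, fixed near the boundaries. Extending it to an ambient isotopy takes $B_t(h_0+\beta)$ to $B_t$.
\end{proof}

\begin{thm}\label{thm: main}
Every admissible rational blowdown is diffeomorphic to a smooth projective surface $Z$ with $p_g(Z)=q(Z)=0$ and $H^2(T_Z)=0$. For every small $t\neq0$, one can take for $Z$ a $\QQ$-Gorenstein smoothing of the surface $W$ obtained by contracting the corresponding Wahl chains on $X_t$.
\end{thm}

\begin{proof}
By Lemma \ref{lem: isotopy} the given Wahl chains correspond to chains of complex curves in $B_t$. Let $E$ be their union and $X_t\to W$ their contraction.

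A section of $\Omega^1_{X_t}(\log E)(K_{X_t})$ gives a section of the vector bundle $\Omega^1_{S_t}(\log D_t)(K_{S_t})$ outside a finite subset of $S_t$. It extends by Hartogs' theorem, and so it vanishes by Lemma \ref{lem: unobstructed}. Hence $H^2(T_{X_t}(-\log E))=0$. The statement now follows from Theorem \ref{thm: LP} and Remark \ref{rmk: fiber}.
\end{proof}

The vanishing of $H^2(T_Z)$ also lets us remove $(-2)$-curves. The argument goes back to Burns and Wahl \cite{BW74}; compare \cite{RS09}.

\begin{cor}\label{cor: ample}
If $K_W$ is nef and $K_W^2>0$, then the rational blowdown is diffeomorphic to a surface $Z$ with $K_Z$ ample, $K_Z^2=K_W^2$, $p_g(Z)=q(Z)=0$ and $H^2(T_Z)=0$.
\end{cor}

\begin{proof}
A very general fiber $Z'$ of the smoothing of $W$ is a minimal surface of general type with $H^2(T_{Z'})=0$. Let $R=\sum R_i$ be the union of its $(-2)$-curves. The canonical bundle is trivial near $R$, so there a section $\eta$ of $\Omega^1_{Z'}(\log R)(K_{Z'})$ is a logarithmic $1$-form. By \eqref{eq: residue}, its residues $a_i$ satisfy $\sum_i a_iR_iR_j=0$ for all $j$. As $R$ is negative definite, $\eta$ has no poles. It is then zero, because $H^2(T_{Z'})=0$.

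So Theorem \ref{thm: LP} applies to the canonical model of $Z'$. Let $Z$ be a general fiber of the resulting smoothing. Ampleness is an open condition, so $K_Z$ is ample. By Remark \ref{rmk: fiber}, $Z$ is diffeomorphic to $Z'$ and has the remaining properties.
\end{proof}

\section{The manifolds of Park and Stipsicz--Szab\'o}

It remains to check that $K_W$ is nef in the examples. We do this directly, without using their Seiberg--Witten invariants.

\subsection{A criterion for nefness}
In all the examples $D=\sum_j C_j+V$, where $V$ is a chain of $(-2)$-curves that is not a whole fiber. Each $C_j$ is the union of a section $s_j$ and $m_j\ge0$ irreducible nodal fibers. The set $\Sigma$ consists of the points where the fibers in $C_j$ meet $s_j$. Such a pair is admissible.

On $S_t$, the curve $C_j$ becomes an irreducible curve $C_{j,t}$, and we write $\Gamma_j\subset X_t$ for its strict transform. The $(-1)$-curve $s_j$ also deforms on its own, to a $(-1)$-curve $s_{j,t}$. Let $L=K_{X_t}+\Delta$ be the pullback of $K_W$.

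\begin{lem}\label{lem: nef}
Suppose that $m=\sum m_j\ge2$ and that each $\Gamma_j$ has coefficient at least $\frac12$ in $\Delta$. Let $t$ be very general. If $L$ is non-negative on the $\sigma_t$-exceptional curves and on the strict transforms of the $s_{j,t}$, then $L$ is nef.
\end{lem}

\begin{proof}
The curve $\sum C_{j,t}$ has multiplicity at most $2$ at every point, including the infinitely near ones. Hence there is an effective $\sigma_t$-exceptional $\QQ$-divisor $G$ with
\[
K_{X_t}+\tfrac12\sum\Gamma_j=\sigma_t^*\Bigl(K_{S_t}+\tfrac12\sum C_{j,t}\Bigr)+G.
\]
Since $C_{j,t}\equiv s_{j,t}-m_jK_{S_t}$, we get
\[
L\equiv\Bigl(\frac m2-1\Bigr)\sigma_t^*(-K_{S_t})+\tfrac12\sum\sigma_t^*s_{j,t}+G+\Bigl(\Delta-\tfrac12\sum\Gamma_j\Bigr).
\]
The first summand is nef, because $-K_S$ is nef and $t$ is very general. The other summands are effective. Their components are curves of the Wahl chains, on which $L$ is zero, or curves listed in the statement.
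\end{proof}

Suppose that a $(-1)$-curve $E$ meets the support of $\Delta$ transversally in exactly two points, on curves of weights $w$ and $w'$ in a chain of index $n$. Then \eqref{eq: weights} gives
\begin{equation}\label{eq: LE}
LE=1-\frac{w+w'}{n}.
\end{equation}
The chains that occur below and their weights are listed in Table \ref{tab: chains}, where $2^k$ stands for $k$ entries equal to $2$.

\begin{table}[ht]
\caption{Wahl chains and their weights}\label{tab: chains}
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcl}
\toprule
Manifold & Wahl chain & Index $n$ & Weights\\
\midrule
$P$ & $[9,2^5]$ & $7$ & $1,2,\dots,6$\\
$M_1,M_2,M_3$ & $[2^k,12,2^7,k+2]$ & $9k+10$ & $9k+1,\dots,19,10,1,2,\dots,9$\\
$M_4$ & $[2,9,5,2^6,3]$ & $32$ & $17,2,1,3,5,\dots,15$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\subsection{Park's manifold is a complex surface}

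\begin{thm}\label{thm: Park}
Park's manifold $P$ is diffeomorphic to a smooth projective surface $Z$ with $K_Z$ ample, $p_g(Z)=0$, $K_Z^2=2$ and $H^2(T_Z)=0$.
\end{thm}

\begin{proof}
We have $C_1=s+F_1+\dots+F_4$. There are four blowups and the chain has length six, so $K_W^2=2$. In $\Delta$, the curve $\Gamma_1$ has coefficient $\frac67$ and the next curve has coefficient $\frac57$. Each of the four exceptional curves $E$ meets $\Gamma_1$ twice, so $LE=\frac57$.

The section $s$ misses the nodes of the fibers, so for small $t$ the curve $s_{1,t}$ contains no centre of $\sigma_t$. As $s_{1,t}C_{1,t}=3$, the degree of $L$ on its strict transform is
\[
-1+3\cdot\tfrac67+\tfrac57=\tfrac{16}7.
\]
By Lemma \ref{lem: nef} the divisor $K_W$ is nef, and Corollary \ref{cor: ample} applies.
\end{proof}

\begin{prop}\label{prop: choices}
The diffeomorphism type of $P$ does not depend on the choice of $S$, of $s$, or of the chain in Example \ref{ex: Park}.
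\end{prop}

\begin{proof}
Take $s$ as the zero section and put the fiber of type $IV^*$ over $u=\infty$. Then $S$ has a Weierstrass equation
\[
y^2=x^3+a(u)x+b(u),\qquad \deg a\le1,\quad \deg b=2,
\]
where $4a^3+27b^2$ has simple roots. Such pairs $(a,b)$ form a connected open subset of $\CC^5$. The types of the singular fibers are constant on it, so the pairs $(S,D)$ are locally trivial in the smooth category. For given $S$ and $s$ there are two chains, one for each arm of the $IV^*$ fiber that does not meet $s$. The involution $y\mapsto-y$ acts by inversion on the component group $\ZZ/3$. It therefore exchanges the two chains, while preserving $s$ and each $F_i$.
\end{proof}

\subsection{The manifolds of Stipsicz and Szab\'o are complex surfaces}
We recall the constructions of \cite[\S2]{SS05}, where our $M_1,M_2,M_3,M_4$ are called $X_1,X_2,X_3,Y$.

\begin{ex}\label{ex: SS}
The surface $S$ has a fiber of type $III^*$ and three irreducible nodal fibers $F_1,F_2,F_3$. Let $V=\Theta_1+\dots+\Theta_7$ be the longest chain in the fiber of type $III^*$. There are disjoint sections $s_1$ and $s_2$ that meet $\Theta_1$ and $\Theta_7$ respectively. Put
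\[
C_1=s_1+\sum_{i\le m_1}F_i,\qquad C_2=s_2+\sum_{i>m_1}F_i,
\]
so that $m_1+m_2=3$ and $C_1\cap C_2$ consists of three points.

Blow up the nodes of the three fibers. Then perform $k$ more infinitely near blowups along one branch of the node of $F_1$. Over this node we obtain a chain of $(-2)$-curves $E_1,\dots,E_k$ followed by a $(-1)$-curve, and $E_1$ meets the other branch.
\begin{itemize}
\item For $M_1$, $M_2$, $M_3$ take $(m_1,k)=(3,2)$, $(2,4)$, $(1,6)$, and blow up the three points of $C_1\cap C_2$. The Wahl chain consists of the spheres coming from
\[
E_k,\dots,E_1,\ C_1,\ \Theta_1,\dots,\Theta_7,\ C_2.
\]
\item For $M_4$ take $(m_1,k)=(2,1)$, and blow up $F_1\cap s_2$, $F_2\cap s_2$ and $s_1\cap\Theta_1$. The Wahl chain consists of the spheres coming from
\[
E_1,\ C_1,\ C_2,\ \Theta_7,\dots,\Theta_1.
\]
\end{itemize}
The indices are $28$, $46$, $64$ and $32$. Each $M_i$ is the rational blowdown along its chain, and it is admissible.
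\end{ex}

\begin{thm}\label{thm: SS}
Each of $M_1,\dots,M_4$ is diffeomorphic to a smooth projective surface $Z$ with $K_Z$ ample, $p_g(Z)=0$, $K_Z^2=3$ and $H^2(T_Z)=0$.
\end{thm}

\begin{proof}
In each case there are $k+6$ blowups and the chain has length $k+9$, so $K_W^2=3$. By Corollary \ref{cor: ample} it suffices to check the conditions of Lemma \ref{lem: nef}. Table \ref{tab: chains} shows that $\Gamma_1$ and $\Gamma_2$ have coefficients greater than $\frac12$ in $\Delta$.

\emph{Exceptional curves.} An exceptional curve $E$ outside the chain is a $(-1)$-curve that meets the chain in two points. The possible pairs of curves are
\[
(\Gamma_1,\Gamma_1),\quad(\Gamma_2,\Gamma_2),\quad(\Gamma_1,\Gamma_2),\quad(\Gamma_1,E_k),
\]
and for $M_4$ also $(\Gamma_1,\Theta_1)$. The sums of weights are $2,18,10,9k+2$ for $M_1,M_2,M_3$, and $4,2,3,19,17$ for $M_4$. All are less than $n$, so $0<LE<1$ by \eqref{eq: LE}.

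\emph{The curves $s_{j,t}$.} If $m_j=0$, then the strict transform of $s_{j,t}$ is $\Gamma_j$, on which $L$ is zero. Let $m_j\ge1$. The intersection numbers of $s_{j,t}$ with $C_{j,t}$, $C_{3-j,t}$ and $V_t$ are $m_j-1$, $3-m_j$ and $1$, which add up to $3$. Therefore
\[
L\cdot\sigma_t^*s_{j,t}=2-\frac{w+w'+w''}{n},
\]
where $w,w'$ are weights of curves $\Gamma_i$ and $w''$ is the weight of $\Theta_1$ or $\Theta_7$. The numerator is at most $27$ for $M_1,M_2,M_3$ and at most $19$ for $M_4$. In every case $L\cdot\sigma_t^*s_{j,t}>1$.

For small $t$, a centre of $\sigma_t$ on $s_{j,t}$ is the deformation of a centre of $\sigma$ on $s_j$. Such a centre lies on $C_{j,t}$ and is blown up only once. If $m_j=3$, then we are in the case of $M_1$ and $s_1$, and there is no such centre. If $m_j\le2$, then $s_{j,t}C_{j,t}\le1$ and there is at most one. So the strict transform of $s_{j,t}$ is either $\sigma_t^*s_{j,t}$, or $\sigma_t^*s_{j,t}-E$ for a curve $E$ with $LE<1$. In both cases $L$ is positive on it.
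\end{proof}

\begin{cor}\label{cor: KE}
The manifolds $P,M_1,\dots,M_4$ carry K\"ahler--Einstein metrics of negative scalar curvature. The complex structures constructed above have smooth Kuranishi spaces, of dimension $6$ for $P$ and $4$ for the $M_i$.
\end{cor}

\begin{proof}
A compact complex manifold with ample canonical class has such a metric, by Aubin \cite{Aub78} and Yau \cite{Yau78}. Since $H^0(T_Z)=H^2(T_Z)=0$, the Kuranishi space is smooth of dimension $10\chi(\Oh_Z)-2K_Z^2$.
\end{proof}

\begin{thebibliography}{PSU13}

\bibitem[Art62]{Art62}
M.~Artin, Some numerical criteria for contractability of curves on algebraic surfaces, \emph{Amer. J. Math.} 84 (1962), 485--496.

\bibitem[Aub78]{Aub78}
T.~Aubin, \'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes, \emph{Bull. Sci. Math.} 102 (1978), 63--95.

\bibitem[Bar85]{Bar85}
R.~Barlow, A simply connected surface of general type with $p_g=0$, \emph{Invent. Math.} 79 (1985), 293--301.

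\bibitem[BL00]{BL00}
J.~Bryan and N.~C.~Leung, The enumerative geometry of K3 surfaces and modular forms, \emph{J. Amer. Math. Soc.} 13 (2000), 371--410.

\bibitem[Bri68]{Bri68}
E.~Brieskorn, Die Aufl\"osung der rationalen Singularit\"aten holomorpher Abbildungen, \emph{Math. Ann.} 178 (1968), 255--270.

\bibitem[BW74]{BW74}
D.~Burns and J.~Wahl, Local contributions to global deformations of surfaces, \emph{Invent. Math.} 26 (1974), 67--88.

\bibitem[Che02]{Che02}
X.~Chen, A simple proof that rational curves on K3 are nodal, \emph{Math. Ann.} 324 (2002), 71--104.

\bibitem[FS97]{FS97}
R.~Fintushel and R.~Stern, Rational blowdowns of smooth $4$-manifolds, \emph{J. Differential Geom.} 46 (1997), 181--235.

\bibitem[GLS98]{GLS98}
G.-M.~Greuel, C.~Lossen and E.~Shustin, Geometry of families of nodal curves on the blown-up projective plane, \emph{Trans. Amer. Math. Soc.} 350 (1998), 251--274.

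\bibitem[Kot89]{Kot89}
D.~Kotschick, On manifolds homeomorphic to $\CPk{8}$, \emph{Invent. Math.} 95 (1989), 591--600.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LP07]{LP07}
Y.~Lee and J.~Park, A simply connected surface of general type with $p_g=0$ and $K^2=2$, \emph{Invent. Math.} 170 (2007), 483--505.

\bibitem[Man01]{Man01}
M.~Manetti, On the moduli space of diffeomorphic algebraic surfaces, \emph{Invent. Math.} 143 (2001), 29--76.

\bibitem[OS04]{OS04}
P.~Ozsv\'ath and Z.~Szab\'o, On Park's exotic smooth four-manifolds, arXiv:math/0411218.

\bibitem[Par97]{Par97}
J.~Park, Seiberg--Witten invariants of generalised rational blow-downs, \emph{Bull. Austral. Math. Soc.} 56 (1997), 363--384.

\bibitem[Par05]{Par05}
J.~Park, Simply connected symplectic $4$-manifolds with $b_2^+=1$ and $c_1^2=2$, \emph{Invent. Math.} 159 (2005), 657--667. Numbering as in arXiv:math/0311395.

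\bibitem[PPS09]{PPS09}
H.~Park, J.~Park and D.~Shin, A simply connected surface of general type with $p_g=0$ and $K^2=3$, \emph{Geom. Topol.} 13 (2009), 743--767.

\bibitem[PSU13]{PSU13}
H.~Park, D.~Shin and G.~Urz\'ua, A simply connected numerical Campedelli surface with an involution, \emph{Math. Ann.} 357 (2013), 31--49.

\bibitem[R\c{S}09]{RS09}
R.~R\u{a}sdeaconu and I.~\c{S}uvaina, Smooth structures and Einstein metrics on $\CPk{5,6,7}$, \emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 409--417.

\bibitem[SS05]{SS05}
A.~Stipsicz and Z.~Szab\'o, An exotic smooth structure on $\CPk{6}$, \emph{Geom. Topol.} 9 (2005), 813--832.

\bibitem[Yau78]{Yau78}
S.-T.~Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I, \emph{Comm. Pure Appl. Math.} 31 (1978), 339--411.

\end{thebibliography}

\end{document}
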